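\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries A short determination of the optimal minimum distances of long binary self-orthogonal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_{so}(n,k)$ be the largest minimum distance of a binary self-orthogonal $[n,k]$ code. Shi, Li, Helleseth and Kim determined $d_{so}(n,k)$ for all $n$ beyond an explicit threshold of order $\sqrt{k}\,2^k$. We give a short, self-contained proof of their result with the same threshold. The upper bound comes from repeated shortening, and the optimal codes are written down directly. The proof uses no residual codes and no structure theorem for Griesmer codes, and it does not assume the Griesmer bound.
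\end{abstract}

\section{Introduction}

A binary linear code is self-orthogonal (SO) if any two of its codewords, equal or not, meet in an even number of positions. Such codes are used to build designs, lattices and quantum codes. The basic extremal question about them asks for $d_{so}(n,k)$, the largest minimum distance of an SO $[n,k]$ code.

This question was first attacked one dimension at a time. Bouyukliev et al.\ \cite{BBGO} settled $k=3$. Li et al.\ \cite{LXZ} and Kim et al.\ \cite{KKL} dealt with $k=4$, and Kim and Choi \cite{KC} and Shi et al.\ \cite{SLK} went on to $k=5,6$. In 2023, Shi, Li, Helleseth and Kim \cite{SLHK} treated all dimensions at once. Put
$$\sigma(k)=\min\left\{\left\lceil \frac{(k+2)(k-3)}{2k}\right\rceil,\ \left\lceil \sqrt{2k+\frac14}-\frac32\right\rceil\right\}.$$
Their main result \cite[Theorems 5.2 and 5.6]{SLHK} gives $d_{so}(n,k)$ from the length $(\sigma(k)-1)(2^k-1)$ onwards, so that only finitely many lengths remain for each $k$. It is restated as Theorem \ref{thm-main} below.

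We know of two earlier proofs. In \cite{SLHK}, the upper bound combines the Griesmer bound \cite{Gr} with a parity property of residual codes \cite{LXZ}. It passes through a characterization of SO Griesmer codes, which uses the theorem that a Griesmer code has a basis of minimum weight words. The optimal codes come from the existence theorem of Belov et al.\ \cite{BLS} for Solomon-Stiffler codes \cite{SS}, together with a criterion for these codes to be SO. Recently, Kurz \cite[Section 2]{Kurz} gave a more concise argument. It again rests on the Griesmer bound and residual codes, and it obtains self-orthogonality from Ward's divisibility theorem \cite{Ward}. It is stated for sufficiently large distances, and one must add the theorem of \cite{BLS} to reach the threshold $\sigma(k)$.

The proof given here quotes none of these results. Its only outside input is the existence of irreducible polynomials over $\F_2$. The paper contributes the following.

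\begin{itemize}
\item[(1)] The whole upper bound is one pigeonhole argument (Lemma \ref{lem-bound}). A residual code of an SO code need not be SO, but a shortened code always is. We may therefore shorten down to dimension two, where self-orthogonality says that each nonzero column occurs an even number of times. This yields the Griesmer bound and its SO refinement together.
\item[(2)] The optimal codes come from one explicit matrix (Theorem \ref{thm-exist}). A single weight formula gives the dimension, the distance and the self-orthogonality, and the threshold $\sigma(k)$ is a count of degrees.
\item[(3)] As a supplement, we recover in a few lines the characterization of SO Griesmer codes and all but two of the nonexistence results of \cite{SLHK}.
\end{itemize}

Several ingredients are borrowed. Proving the ordinary Griesmer bound by shortening is a known method \cite[Section 3.2]{DHX}, \cite{KLR}, and it is noted in \cite{Kurz} that shortening preserves self-orthogonality. Our matrix generates a Solomon-Stiffler code. The choice of its subspaces as multiples of irreducible polynomials comes from the classical proof of the theorem of \cite{BLS}; see \cite[Chap.~17]{MS}. Deleting two equal columns is the device of \cite[Lemma 5.4]{SLHK}. The simplification lies in running the shortening argument inside the class of SO codes, and in reducing the existence half to a direct computation.

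Section 2 fixes notation. Section 3 proves the bound and Section 4 constructs the codes. Section 5 deduces the main theorem. Section 6 contains the supplement, and Section 7 some closing remarks.

\section{Preliminaries}

All codes are binary and linear. An $[n,k,\geq D]$ code is a $k$-dimensional subspace of $\F_2^n$ whose nonzero words have weight at least $D$. If $G$ is a generator matrix, the weight of the codeword $\x G$ is the number of columns $\vv$ of $G$, counted with repetition, such that $\langle\x,\vv\rangle=1$.

Every word of an SO code has even weight, so $d_{so}(n,k)$ is even. Appending a zero column shows that $d_{so}(n,k)$ is nondecreasing in $n$. A code is \emph{doubly-even} if all its weights are multiples of $4$. Such a code is SO, because
\begin{equation}\label{eq-wt}
\wt(\mathbf{a}+\mathbf{b})=\wt(\mathbf{a})+\wt(\mathbf{b})-2\,|\supp(\mathbf{a})\cap\supp(\mathbf{b})|.
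\end{equation}
We write
$$g(k,D)=\sum_{i=0}^{k-1}\left\lceil\frac{D}{2^i}\right\rceil.$$
A code of dimension $k$, minimum distance $D$ and length $g(k,D)$ is a \emph{Griesmer code}.

Both halves of the proof use the fact that a nonzero linear form on an $\F_2$-space takes the value $1$ on exactly half of the vectors. We also use that $\F_2[X]$ contains an irreducible polynomial of each degree $j\geq1$ \cite[Chap.~4]{MS}. Fix one such polynomial $p_j$ for each $j$.

\section{Binary SO codes and the Griesmer bound}

\begin{lem}\label{lem-bound}
Let $k\geq2$ and $D\geq1$. Every SO $[n,k,\geq D]$ code satisfies $n\geq g(k,D)$, and the inequality is strict if $D\equiv2\pmod4$.
\end{lem}

\begin{proof}
Let $G$ be a generator matrix and let $\x\neq\mathbf{0}$. At least $D$ columns $\vv$ of $G$ satisfy $\langle\x,\vv\rangle=1$, and this equation has only $2^{k-1}$ solutions. So one of them occurs at least $\lceil D/2^{k-1}\rceil$ times. The codewords $\y G$ with $\langle\y,\vv\rangle=0$ vanish at all copies of this column $\vv$. Deleting those positions from them gives an SO code of dimension $k-1$ whose nonzero weights are still at least $D$.

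Repeat this step until the dimension is $0$. The steps delete in turn at least
$$\left\lceil D/2^{k-1}\right\rceil,\ \ldots,\ \left\lceil D/2\right\rceil,\ D$$
positions, so $n\geq g(k,D)$.

In the step that starts from dimension $2$, exactly two codewords are nonzero at the chosen column $\vv$, and their supports meet exactly in the copies of $\vv$. These two words are orthogonal, so the step deletes an even number of positions. If $D/2$ is odd, it therefore deletes at least $D/2+1$.
\end{proof}

\section{Binary SO Griesmer codes from irreducible polynomials}

\begin{lem}\label{lem-poly}
Let $k\geq3$. A nonzero polynomial $f\in\F_2[X]$ of degree less than $k$ is divisible by at most $\sigma(k)$ of $p_1,\ldots,p_{k-3}$.
\end{lem}

\begin{proof}
Let $T$ be the set of $j\leq k-3$ with $p_j\mid f$, and let $t=|T|$. The product of these $p_j$ divides $f$, so $\sum_{j\in T}j<k$. Hence
$$\frac{t(t+1)}{2}<k\qquad\text{and}\qquad (t-1)k<\sum_{j\in T}(k-j)\leq\sum_{i=3}^{k-1}i=\frac{(k+2)(k-3)}{2}.$$
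Thus $t-1$ is smaller than both $\sqrt{2k+\frac14}-\frac32$ and $\frac{(k+2)(k-3)}{2k}$.
\end{proof}

\begin{theorem}\label{thm-exist}
Let $k\geq3$, and let $D\geq(\sigma(k)-1)2^{k-1}$ be a positive multiple of $4$. Then there is an SO $[g(k,D),k,\geq D]$ code. If $D>2^{k-1}$, there is also an SO $[g(k,D)-2,k,\geq D-2]$ code.
\end{theorem}

\begin{proof}
Let $s=\lceil D/2^{k-1}\rceil$. The number $r=s2^{k-1}-D$ is a multiple of $4$ with $0\leq r<2^{k-1}$, so its binary expansion is
$$r=\sum_{j\in J}2^{k-1-j},\qquad J\subseteq\{1,\ldots,k-3\}.$$
Identify $\F_2^k$ with the polynomials of degree less than $k$. Let $G$ be the matrix in which each nonzero $f$ occurs as a column
$$s-|\{j\in J:\ p_j\mid f\}|$$
times. This number is nonnegative. That is clear if $J=\emptyset$. Otherwise $s2^{k-1}>D$, so $s\geq\sigma(k)$ and Lemma \ref{lem-poly} applies.

The multiples of $p_j$ form a subspace $U_j$ of dimension $k-j$. So the number of columns of $G$ is
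$$s(2^k-1)-\sum_{j\in J}(2^{k-j}-1)=\sum_{i=0}^{k-1}\left(s2^{k-1-i}-\left\lfloor\frac{r}{2^i}\right\rfloor\right)=g(k,D),$$
where the first equality holds because the binary digit $2^{k-1-j}$ of $r$ contributes $2^{k-1-j}+\cdots+2+1$ to the sum of the floors. For $\x\neq\mathbf{0}$,
$$\wt(\x G)=s2^{k-1}-\sum_{j\in J,\ \x\notin U_j^\perp}2^{k-1-j}.$$
This is a multiple of $4$, and it is at least $s2^{k-1}-r=D>0$. So $G$ generates a doubly-even, hence SO, $[g(k,D),k,\geq D]$ code.

The constant polynomial $1$ occurs $s$ times in $G$. If $D>2^{k-1}$, then $s\geq2$ and we may delete two of these columns. This changes no inner product and leaves all the above weights at least $D-2>0$.
\end{proof}

\begin{example}
Let $k=7$ and $D=132$. Then $s=3$, $r=60$ and $J=\{1,2,3,4\}$. No nonzero polynomial of degree at most $6$ is divisible by all of $p_1,p_2,p_3,p_4$. The matrix $G$ has $381-63-31-15-7=265$ columns, and we obtain SO $[265,7,\geq132]$ and $[263,7,\geq130]$ codes.
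\end{example}

\section{Optimal binary SO codes}

Parts (1) and (2) of the next theorem are Theorems 5.2 and 5.6 of \cite{SLHK}.

\begin{theorem}\label{thm-main}
Let $k\geq3$. Let $m$ and $d$ be nonnegative integers with $m\geq\sigma(k)-1$ and $4\mid d$, and suppose that $D=m2^{k-1}+d$ is positive.
\begin{itemize}
\item[{\rm(1)}] We have $d_{so}(N,k)=D$ whenever
$$m(2^k-1)+g(k,d)\leq N\leq m(2^k-1)+g(k,d+2).$$
\item[{\rm(2)}] If $m\geq1$, which is automatic for $k\geq5$, then $d_{so}(N,k)=D+2$ whenever
$$m(2^k-1)+g(k,d+2)+1\leq N\leq m(2^k-1)+g(k,d+4)-1.$$
\end{itemize}
\end{theorem}

\begin{proof}
Since $g(k,m2^{k-1}+e)=m(2^k-1)+g(k,e)$ for every $e\geq0$, the two ranges are $g(k,D)\leq N\leq g(k,D+2)$ and $g(k,D+2)<N<g(k,D+4)$. Recall that $d_{so}(N,k)$ is even and nondecreasing in $N$.

(1) Theorem \ref{thm-exist} gives $d_{so}(N,k)\geq D$. Since $D+2\equiv2\pmod4$, Lemma \ref{lem-bound} gives $d_{so}(N,k)<D+2$.

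(2) The sums $g(k,D+4)$ and $g(k,D+2)$ differ by $2$ in the term $i=0$, by $1$ in the term $i=1$, and in no other term. So $N\geq g(k,D+4)-2$. As $D+4>2^{k-1}$, Theorem \ref{thm-exist} applied to $D+4$ gives $d_{so}(N,k)\geq D+2$. Lemma \ref{lem-bound} gives $d_{so}(N,k)<D+4$.
\end{proof}

\begin{remark}
The conditions $k\geq3$ and $D>0$ are not printed in \cite[Theorem 5.2]{SLHK}, whose proof invokes a result stated for $k\geq4$. They only remove degenerate cases. For $k=1,2$, the choice $m=1$, $d=0$ would require an SO $[1,1]$ or $[3,2]$ code, and no nonzero code has minimum distance $0$. Part (2) is stated in \cite{SLHK} for $k\geq5$, where $\sigma(k)\geq2$.
\end{remark}

\section{The nonexistence of some binary SO codes}

This section is not needed for Theorem \ref{thm-main}. We first reprove \cite[Proposition 3.8]{SLHK}.

\begin{prop}
A Griesmer code of dimension $k\geq2$ is SO if and only if it is doubly-even.
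\end{prop}

\begin{proof}
Only necessity needs proof. The minimum distance $D$ of an SO Griesmer code is even, so $4\mid D$ by Lemma \ref{lem-bound}. For this $D$, we show by induction on $k$ that every SO $[n,k,\geq D]$ code $C$ with $n\leq g(k,D)$ is doubly-even. If $k=1$, the nonzero word has weight $D$.

Let $k\geq2$. Apply the shortening step of Lemma \ref{lem-bound} to $C$, and let $\vv$ be the chosen column. Apply it to $C$ again with a nonzero $\x$ orthogonal to $\vv$, which selects a different column. Both shortened codes have length at most $g(k-1,D)$, so both are doubly-even. They come from two distinct subcodes of codimension one, which together span $C$. By (\ref{eq-wt}), $C$ is doubly-even.
\end{proof}

The next bound uses the doubly-even subcode, a standard tool \cite{CS}, \cite[Proposition 1]{Kurz}. We claim no priority for it; a simplified, computer-free treatment of $k\leq7$ is already given in \cite{Kurz}.

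\begin{prop}\label{prop-non}
Let $k\geq3$ and $D\equiv2\pmod4$. Every SO $[n,k,\geq D]$ code satisfies $n\geq g(k-1,D+2)$.
\end{prop}

\begin{proof}
By (\ref{eq-wt}), the map $\mathbf{c}\mapsto\wt(\mathbf{c})/2\bmod2$ is linear on an SO code. Its kernel contains an SO $[n,k-1,\geq D+2]$ code, to which Lemma \ref{lem-bound} applies.
\end{proof}

\begin{center}
{\small
\begin{tabular}{c|l}
\multicolumn{2}{c}{Table 1: Some pairs $(D,\,g(k-1,D+2))$}\\
\hline
$k=6$ & $(22,47)$, $(26,55)$, $(30,62)$\\
\hline
$k=7$ & $(22,48)$, $(30,63)$, $(34,73)$, $(38,80)$, $(46,95)$, $(50,104)$,\\
      & $(54,111)$, $(58,119)$, $(62,126)$\\
\hline
$k=8$ & $(22,49)$, $(62,127)$, $(66,138)$, $(70,145)$, $(74,153)$, $(78,160)$,\\
      & $(82,169)$, $(86,176)$, $(94,191)$, $(98,201)$, $(106,216)$,\\
      & $(110,223)$, $(114,232)$, $(118,239)$, $(122,247)$, $(126,254)$\\
\hline
\end{tabular}}
\end{center}

\begin{remark}
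By Table 1, Proposition \ref{prop-non} excludes every parameter set excluded in \cite[Sections 6 and 7]{SLHK}, except $[105,8,50]$ and $[112,8,54]$. (In Corollary 6.6 there we read $[54,6,26]$, as in its proof.) This includes $[72,7,34]$, $[110,7,54]$ and $[118,7,58]$, which are handled there by reconstructing a generator matrix.
\end{remark}

\section{Conclusion}

We have proved the formula of Shi, Li, Helleseth and Kim for $d_{so}(n,k)$ in its full range, using a pigeonhole argument and one explicit matrix. We have not rederived their tables for $k=7,8$ below the threshold, which also depend on individual codes taken from databases or found by computer. The dimension $7$ was completed in the journal version of \cite{SLHK}, and the dimension $8$ in \cite{Kurz}.

\end{document}
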